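\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,float,indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ul}[1]{\mkern1mu\underline{#1}\mkern1mu}
\newcommand{\w}[2]{$#1$ \ {\scriptsize #2}}

\title{A short proof of the classification of obstructions for local tournament
orientation completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu and Huang classified, by a long case analysis, the minimal partially oriented
graphs that cannot be completed to local tournaments. We give a short proof of the
classification. The sporadic obstructions with cut-vertices are generated by one
rule on words in two letters. The obstructions without cut-vertices are read off
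from the blocks of their complements. We also prove that every graph in our list is
minimal. The list of Hsu and Huang needs four corrections, and it is the corrected
theorem that we prove.
\end{abstract}

\section{Introduction}

Several classical graph classes are characterized by the orientations they admit.
One example concerns {\em local tournaments}, the oriented graphs in which any two
in-neighbours of a vertex are adjacent, and so are any two out-neighbours. By a
theorem of Skrien \cite{skrien}, the connected graphs with such an orientation are
the connected proper circular-arc graphs. Tucker \cite{tucker} determined the
forbidden induced subgraphs for proper circular-arc graphs.

In an orientation completion problem some directions are prescribed. The input is a
{\em partially oriented graph} $X$, that is, a finite simple graph $U(X)$ in which
some edges have been turned into arcs. One asks whether the other edges can be
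directed so as to produce a member of a given class. Bang-Jensen, Huang and Zhu
\cite{bhz} solved this problem in polynomial time for local tournaments.

We say that $X$ {\em contains} $X'$ if $X'$ arises from $X$ by deleting vertices and
forgetting the directions of some arcs. An {\em obstruction} is a partially oriented
graph that cannot be completed to a local tournament and is minimal with this
property under containment. Hsu and Huang \cite{hh} (see also \cite{hsu}) gave a
list of the obstructions, and they treated acyclic local tournaments in
\cite{acyclic}.

Two edges {\em force} each other if they form an induced path of length two. A
{\em forcing sequence} is a sequence of edges in which consecutive edges force each
other. A direction of its first edge propagates along it, by the rule that
consecutive edges form a directed path. Two arcs are {\em opposing} if some forcing
sequence carries one to the reverse of the other.

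We need names for a few graphs. The {\em net} is a triangle with a leaf attached to
each vertex, and the {\em tent} is its complement. The {\em domino} consists of two
4-cycles sharing an edge. Let $F_1$ be the claw $K_{1,3}$ with each edge subdivided
once, and let $F_2$ be a 4-cycle with a leaf attached to each of three vertices.
Let $F_3$ and $F_4$ be the domino with a new vertex joined to one, respectively both,
of its vertices of degree three. Let $J$ consist of a 4-cycle, a fifth vertex joined
to two consecutive vertices of the cycle, and a leaf attached to the fifth vertex.

\begin{theorem}\label{main}
A partially oriented graph can be completed to a local tournament if and only if it
contains none of the following partially oriented graphs $X$, each of which is an
obstruction.
\begin{itemize}
\item $X$ has no arcs, and either $X=J$ or $\overline X$ is one of $C_{2k}$
$(k\ge3)$, $C_{2k+1}+K_1$ $(k\ge1)$, the tent, $F_1,F_2,F_3,F_4$.
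\item $X$ has exactly two arcs, they are opposing, and their underlying edges $e,f$
make $(U(X),e,f)$ a path triple (Section~\ref{sec:div}) or one of the triples
described in Tables~\ref{words} and~\ref{rows}.
\end{itemize}
\end{theorem}

This is Theorem~1.1 of \cite{hh} with four corrections, specified in
Section~\ref{sec:concl}. The statement in the arXiv version of \cite{hh} is not
literally true; for example, it omits $J$. Our tables give the matching figures of
that version. For every listed triple we exhibit a local tournament orientation of
$U(X)$, and the two arcs are opposing when exactly one of them agrees with it.

From \cite{hh} we take the reduction to two arcs, the division by cut-vertices,
Lemma~\ref{twopaths}, and the observations (H1)--(H3) of Section~\ref{sec:nocut}. All
of these are proved here, and the only results we quote are the theorems of Skrien
and Tucker. The simplification has two sources. First, a single construction on
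words replaces the separate analyses in \cite{hh} of non-dividing cut-vertices in
graphs with four to eight vertices. Second, when there is no cut-vertex, we do not
sort the complements by the cycles they contain. We first place the at most two
non-cut-vertices of the complement that are not ends of arcs, and this leaves very
few possibilities for its blocks.

\section{Preliminary results}

We call a graph {\em orientable} if it has a local tournament orientation. An
orientation is a local tournament exactly when all induced paths of length two are
directed paths. In particular, orientable graphs have no induced claw.

\begin{theorem}[Skrien \cite{skrien}, Tucker \cite{tucker}]\label{st}
A connected graph is orientable if and only if it is a proper circular-arc graph. The
minimal graphs that are not proper circular-arc graphs are $C_k+K_1$ $(k\ge4)$,
tent${}+K_1$, and the complements of $C_{2k}$ $(k\ge3)$, $C_{2k+1}+K_1$ $(k\ge1)$,
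the tent, $F_1,F_2,F_3,F_4$.\qed
\end{theorem}

\begin{corollary}\label{noarc}
The obstructions without arcs are $J$ and the complements listed in
Theorem~\ref{st}.
\end{corollary}

\begin{proof}
These complements are connected, so they are obstructions. Let $X$ be any other
obstruction without arcs. It is connected, has no induced claw or net, and contains
$S+K_1$, where $S$ is a tent or a cycle of length at least four. Take a vertex $z$ at
distance two from $S$ and a neighbour $y$ of $z$ at distance one. As there is no claw
centred at $y$, the neighbours of $y$ in $S$ form a clique.

If $S$ is a tent, claw-freeness leaves two possibilities for this clique: a vertex of
degree two alone, or such a vertex with both its neighbours. Each produces a net. So
$S$ is a cycle, and the clique has two vertices, again by claw-freeness. This produces
a net unless $S=C_4$ (cf.\ \cite{cwy}), so $X=J$.

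Finally, $J$ is not orientable, since it is connected and contains $C_4+K_1$. It
contains none of the listed complements, so it is an obstruction.
\end{proof}

Two edges are {\em linked} if a forcing sequence joins them. The classes of this
equivalence relation are the {\em implication classes}. Let $e=ab$ and $f=cd$ be
distinct edges of $G=(V,E)$. We regard them as vertex sets, possibly intersecting,
and call $a,b,c,d$ the {\em terminals}. The triple $(G,e,f)$ is {\em critical} if $G$
is orientable and $e,f$ are linked in $G$ but in no proper induced subgraph of $G$.
In this case $G$ is connected. We freely interchange $e$ and $f$, and the two ends of
either.

\begin{proposition}\label{reduction}
The obstructions with arcs are precisely those obtained from a critical triple
$(G,e,f)$ by turning $e,f$ into opposing arcs. For any local tournament orientation
$D$ of $G$, these arcs are opposing if and only if exactly one of them is in $D$.
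\end{proposition}

\begin{proof}
The underlying graph $G$ of an obstruction with arcs is orientable, by minimality.
Fix a local tournament orientation $D$ of a graph $G$. Another orientation is a local
tournament exactly when, on each induced path of length two, it reverses both arcs of
$D$ or neither. So the local tournament orientations arise from $D$ by reversing whole
implication classes. Hence a partial orientation fails to extend exactly when it has
two linked arcs of which just one is in $D$, that is, two opposing arcs. Applying this
to $G$ and its induced subgraphs proves the proposition.
\end{proof}

A {\em witness} of an edge is a third vertex adjacent to exactly one of its ends. This
condition reads the same in $G$ and in $\overline G$. An edge forces another edge if
and only if it has a witness, so in a critical triple both $e$ and $f$ have witnesses.

For orientable graphs the next lemma is due to Huang \cite{huang}. We prove it by the
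classical argument for Gallai's theorem on implication classes \cite{gallai,golumbic};
see \cite{bmv} for another approach to that theorem.

\begin{lemma}\label{link}
If $G$ is claw-free and both $G$ and $\overline G$ are connected, then any two edges
that have witnesses are linked.
\end{lemma}

\begin{proof}
Let $F$ be the implication class of an edge with a witness, and let $M$ be the set of
ends of edges in $F$. The graph $(M,F)$ is connected, and $M$ contains two non-adjacent
vertices of $G$. All witnesses of edges in $F$ lie in $M$, so a vertex outside $M$ is
adjacent to all or to none of $M$. If $M\ne V$, then both kinds occur, because $G$ and
$\overline G$ are connected. Some vertex of the first kind is then adjacent to one of
the second, and is the centre of a claw. Thus $M=V$.

Next, no triangle has exactly one edge in $F$. Suppose that $uv\in F$ and
$wu,wv\in E\setminus F$, and let $uv$ force $uv'$. Then $wv'$ is an edge, since
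$uv'$ does not force $uw$. It forces $wv$, so $wv'\notin F$. By induction, $w$ is joined
by edges outside $F$ to both ends of every edge of $F$. This contradicts $w\in M$.

If $F'$ were a second such class, it too would cover $V$, and we could take $uv\in F$
and $uw\in F'$. These do not force each other, so $uvw$ is a triangle. But then $vw$
lies in both $F$ and $F'$.
\end{proof}

From now on $H=\overline G$. View an edge of $G$ as two tokens on distinct
non-adjacent vertices of $H$. A step in a forcing sequence slides one token along an
edge of $H$, keeping the tokens non-adjacent; this is token sliding in the sense of
\cite{hd}. In particular, a token never leaves its component of $H$.

\begin{lemma}\label{twopaths}
Let $(G,e,f)$ be critical. Suppose that $H$ is disconnected, or that $H$ has two
disjoint paths from $e$ to $f$ with no edge between them. Then $H$ is the disjoint
union of two paths from $e$ to $f$.
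\end{lemma}

\begin{proof}
Two such paths may be taken to be induced. Sliding the tokens along them links $e$ to
$f$, so they cover $H$. Now suppose that $H$ is disconnected. On their way from $e$ to
$f$ the tokens must visit every vertex. So they lie in different components, and their
routes contain two such paths.
\end{proof}

\section{Obstructions with cut-vertices}

In this section adjacency and distance refer to $G$. A cut-vertex $v$ of $G$ is
{\em dividing} if $e\setminus\{v\}$ and $f\setminus\{v\}$ lie in different components
of $G-v$.

\subsection{Dividing cut-vertices}\label{sec:div}

A {\em path triple} is built from a path $q_0q_1\dots q_k$ as follows. Either
$e=q_0q_1$, or $e=q_1a$ for a new vertex $a$ joined to $q_1$ and $q_2$. Either
$f=q_{k-1}q_k$, or $f=dq_{k-1}$ for a new vertex $d$ joined to $q_{k-2}$ and $q_{k-1}$.
We require $k\ge2+t$, where $t$ is the number of new vertices. These are the three
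families in Figure~2 of \cite{hh}.

\begin{theorem}\label{dividing}
Every path triple is critical, and every critical triple with a dividing cut-vertex is
a path triple.
\end{theorem}

\begin{proof}
In a path triple, place each new vertex between its two neighbours and direct all edges
from left to right. This is a local tournament, and $e,f$ are linked through the edges
of the path. Each non-terminal separates $e$ from $f$ or is the only witness of one of
them. So the triple is critical.

Now let $v$ be a dividing cut-vertex in a critical triple, and let $C$ be the component
of $G-v$ that meets $e$. We find an induced path $q_0q_1\dots v$ in $C\cup\{v\}$ such
that either $e=q_0q_1$, or $e=q_1a$ for a vertex $a$ off the path whose neighbours on it
are $q_1,q_2$.

If $a,b$ have different distances from $v$, then $e$ begins a shortest path to $v$.
Suppose that both have distance $h$, and let $x$ be a witness of $e$, say adjacent to
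$b$. Take a shortest path $b=q_1,q_2,\dots,v$, with $q_2=x$ if $x$ has distance $h-1$.
If $a$ is not adjacent to $q_2$, put $q_0=a$. Otherwise $x\ne q_2$, so $x$ has distance
at least $h$. It is not adjacent to $q_2$, or $q_2$ would be the centre of a claw with
leaves $a,x,q_3$. (If $q_2=v$, use a neighbour of $v$ outside $C$ in place of $q_3$.)
So we may put $q_0=x$.

Do the same for $f$ and join the two paths at $v$. The result is an induced path
triple, which by criticality is all of $G$.
\end{proof}

\subsection{Only non-dividing cut-vertices}

We encode nested neighbourhoods by words, as is usual for threshold graphs \cite{mp}. A
{\em word} is a letter $v$ followed by a string of $A$'s and $B$'s. Its graph has a
vertex for each position, and one more vertex $z$ adjacent only to $v$. The $A$'s form
a clique with $v$, the $B$'s form a clique, and each $A$ is joined to the $B$'s on its
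left. Consecutive equal letters are thus interchangeable. List $z$, $v$, the $A$'s from
left to right, and then the $B$'s from left to right. Directing all edges forward in
this list gives a local tournament.

A connected graph of diameter at least three has a connected complement. So
Lemma~\ref{link} gives the following.
\begin{itemize}
\item[$(*)$] If some $B$ precedes some $A$, then any two edges with witnesses are
linked. An edge $vA$ has the witness $z$, and an edge $BA$ has the witness $v$. The
witnesses of an edge $AA$ or $BB$ are the letters of the other kind between its ends.
\end{itemize}

\begin{lemma}\label{isword}
Let $(G,e,f)$ be critical, with $H$ connected. Suppose that $G$ has a cut-vertex $v$ but
no dividing cut-vertex. Then $G$ is the graph of a word that contains a $B$ and ends in
$A$. Moreover, $z$ is not a terminal and $v\notin e\cap f$.
\end{lemma}

\begin{proof}
Both $e$ and $f$ lie in $C\cup\{v\}$ for some component $C$ of $G-v$. Let $z$ be a
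neighbour of $v$ outside $C$. A forcing sequence can leave $C\cup\{v\}$ and return only
through edges at $v$, and each such excursion can be replaced by the single edge $vz$.
Hence $V=C\cup\{v,z\}$. If $v\in e\cap f$, then $e,vz,f$ is a forcing sequence. It covers
$V$, so $v$ is isolated in $H$, a contradiction.

Let $\mathcal A$ and $\mathcal B$ be the sets of vertices of $C$ at distance one and two
from $v$. As $H$ is connected, $\mathcal B\ne\emptyset$. Take a local tournament
orientation with $z\to v$. It directs all edges from $v$ to $\mathcal A$ and from
$\mathcal A$ to $\mathcal B$. So $\mathcal A$ is a clique, and if $p\to p'$ in
$\mathcal A$, then every neighbour of $p$ in $\mathcal B$ is adjacent to $p'$. Thus the
sets $N(p)\cap\mathcal B$, $p\in\mathcal A$, are nested. The largest is $\mathcal B$
itself, which is therefore a clique. It remains to show that
$C=\mathcal A\cup\mathcal B$.

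Suppose that some vertex has distance three from $v$. By Lemma~\ref{link} applied to
$G-z$, the vertex $z$ is the only witness of, say, $e$. So $e=va$, where
$a\in\mathcal A$ has no neighbour in $\mathcal B$. Let $Y$ consist of $f$ and a witness
of $f$, and let $Q$ be the vertex set of a shortest path from $v$ to $Y$. Since
$v\notin f$, we have $z\notin Y$. Since $Y$ induces a path of length two, it is not
inside the clique $\mathcal A\cup\{v\}$. So $\{z,a\}\cup Q\cup Y$ induces a connected
graph of diameter at least three with witnesses of $e$ and $f$. By Lemma~\ref{link} this
graph is $G$. Hence $Y$ has a vertex at distance at least three from $v$, and so
$Q\cup Y$ has just one vertex in $\mathcal A$. That vertex is a dividing cut-vertex, a
contradiction.
\end{proof}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|l|l|l|l}
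core & $\ul v\ul A$ & $\ul B\ul A$ & $\ul AB\ul A$ & $\ul BA\ul B$\\ \hline
$s$ old
 & \w{\ul v\ul{\dot A}B\dot A}{3}
 & \w{\dot v\ul B\ul A\dot A}{4(ii)}
 & \w{\dot v\ul AB\ul A\dot A}{5(ix)}
 & \w{\dot v\ul BA\ul B\dot A}{5(vi)}\\
 &
 & \w{v\ul{\dot B}\ul A\dot A}{4(iii)}
 & \w{v\ul{\dot A}B\ul A\dot A}{5(xi)}
 & \w{v\ul{\dot B}A\ul B\dot A}{5(vii)}\\
 &
 & \w{v\ul B\ul{\dot A}B\dot A}{5(x)}
 & \w{v\ul A\dot B\ul A\dot A}{5(iv)}
 & \w{v\ul B\dot A\ul B\dot A}{5(i)}\\
 & &
 & \w{v\ul AB\ul{\dot A}B\dot A}{6(vii)}
 & \w{v\ul BA\ul{\dot B}\dot A}{5(viii)}\\ \hline
$s$ a new $B$
 & \w{\ul v\dot B\ul A\dot A}{4(ii)}
 & \w{v\dot B\ul B\ul A\dot A}{5(v)}
 & \w{v\dot B\ul AB\ul A\dot A}{6(i)}
 & \w{v\dot B\ul BA\ul B\dot A}{6(ii)}\\
 & \w{\ul v\ul A\dot B\dot A}{2(ii)}
 & \w{v\ul B\ul A\dot B\dot A}{5(iii)}
 & \w{v\ul AB\ul A\dot B\dot A}{6(viii)}
 & \w{v\ul BA\ul B\dot B\dot A}{6(iii)}\\ \hline
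$s$ a new $A$
 & \w{\ul v\dot AB\ul A\dot A}{5(ix)}
 & \w{v\dot A\ul B\ul A\dot A}{5(ii)}
 & \w{v\dot A\ul AB\ul A\dot A}{6(v)}
 & \w{v\dot A\ul BA\ul B\dot A}{6(vi)}\\
 & \w{\ul v\ul A\dot AB\dot A}{3}
 & \w{v\ul B\dot AB\ul A\dot A}{6(i)}
 & \w{v\ul AB\ul A\dot AB\dot A}{7(ii)}
 & \w{v\ul BA\ul B\dot AB\dot A}{7(i)}\\
 &
 & \w{v\ul B\ul A\dot AB\dot A}{6(iv)} & &
\end{tabular}
\caption{Triples given by words. The dotted letters form $e$ and the underlined letters
form $f$. Each word is followed by its figure in \cite{hh}. Some triples occur twice.}
\label{words}
\end{table}

\begin{theorem}\label{nondividing}
Every triple satisfying the hypotheses of Lemma~\ref{isword} is in Table~\ref{words},
and every triple in Table~\ref{words} is critical.
\end{theorem}

\begin{proof}
Let $u$ be the last letter of the word. We first show that $u$ lies in exactly one of
$e,f$.

Suppose that it lies in neither. By $(*)$ both edges keep a witness when $u$ is deleted,
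so no other $A$ follows a $B$. Then every edge that avoids $u,z$ and has a witness
contains $v$, contrary to $v\notin e\cap f$.

Suppose that $e=us$ and $f=ut$. In $H-z$ the vertex $u$ is isolated, every edge has a $B$
as an end, and $v$ is joined to every $B$. So the non-isolated vertices of $H-z$ form one
component. It contains $s$, because if $s$ is an $A$ then a witness of $e$ is a $B$ after
$s$. It likewise contains $t$. Hence $e,f$ are linked in $G-z$, a contradiction.

We may therefore assume that $e=us$ and $u\notin f$. Define the {\em core} to be $f$,
together with one witness of $f$ if its ends are equal letters. The core is one of
\[
\ul v\ul A,\qquad \ul B\ul A,\qquad \ul AB\ul A,\qquad \ul BA\ul B .
\]
Keep $v$, the core, $s$ and $u$. If none of these is a $B$ at or after $s$, keep also
one $B$ after $s$; it exists since the word has a $B$ and $e$ has a witness. By $(*)$,
$e$ and $f$ are linked in the graph of the letters kept, so these are the whole word. If
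the core has a middle letter, then no letter added to the core is a witness of $f$, since
otherwise $(*)$ would let us delete the middle letter.

Thus the word is determined by the core and the choice of $s$. This may be an old letter
($v$ or a letter of the core), a new $B$ or a new $A$, subject to $v\notin e\cap f$ and
to the restriction just found. Table~\ref{words} lists these choices, up to interchanging
consecutive equal letters.

Conversely, in each word of the table $e$ and $f$ are linked by $(*)$. They are not linked
in $G-z$, because the token on $u$ cannot move in $H-z$. If $v$ is not a terminal, they are
then not linked in $G-v$ either, as $z$ is isolated there. Every other non-terminal is the
only witness of $e$ or of $f$.
\end{proof}

\section{Obstructions without cut-vertices}\label{sec:nocut}

In this section adjacency (written $\sim$), neighbourhoods, paths and cut-vertices refer
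to $H$, unless $G$ is named. {\em Twins} are vertices with the same open neighbourhood. A
{\em caterpillar} is a tree with a dominating path, or equivalently a tree with no $F_1$.
A {\em tail} is a path of positive length whose inner vertices are new.

Table~\ref{rows} describes triples by means of $H$. In every row $e=\{a,b\}$ and
$f=\{c,d\}$ are required to be different pairs, each consisting of two non-adjacent
vertices that are not twins, and $x,y$ are not terminals. Subject to this, $c$ and $d$ may
coincide with other named vertices in rows A0, A1, B2 and B3. Elsewhere different letters
denote different vertices unless the row says otherwise.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{0.66\textwidth}|>{\raggedright\arraybackslash}p{0.18\textwidth}}
 & The graph $H=\overline G$ & Figures in \cite{hh}\\ \hline
A0 & Two disjoint paths, from $a$ to $c$ and from $b$ to $d$. & 4(i), 8\\
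A1 & A caterpillar whose leaves are all terminals, in which the $a$--$b$ path and the
     $c$--$d$ path share at most one edge. & 9(iii), (iv)\\
A2 & A 4-cycle through $a$ and $c$, with a tail to $b$ from one of its other two vertices
     and a tail to $d$ from the other. & 11(iii)--(viii)\\
A3 & A triangle $pqr$ and edges $pa,qb,rc$, where $d$ is $p$ or a second leaf at $p$.
   & 10\\ \hline
B1 & The 4-cycle $ambc$, the edge $xa$, and a tail from $m$ to $d$. & none\\
B2 & A caterpillar containing a path $xamb$, where $x$ and $b$ are leaves, $a$ has degree
     two, and all other leaves are in $f$. & 9(ii)\\
B3 & A caterpillar $T$ containing a path $bmr$, and a path $maxr$ through new vertices
     $a,x$. Here $b$ is a leaf of $T$, $b\notin f$, and all other leaves of $T$ are in $f$.
   & 11(i), (ii), (xi)\\
B4 & Paths $xamb$, $mcx$, $mrx$, and a tail from $r$ to $d$. & 12(iv), (v)\\
B5 & Paths $xamb$, $mrsx$, and optionally the edge $ms$, where $c$ is $r$ or a leaf at
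     $r$, and $d$ is $s$ or a leaf at $s$. & 13, 14(i)--(iii), 14(vi)\\ \hline
C1 & The 4-cycle $acbd$, edges $xa,yc$, and optionally $xy$. & 12(iii)\\
C2 & Paths $xamb$, $ycmd$, $cxd$; possibly $a=d$. & 11(x), 12(vii)\\
C3 & Paths $xamb$, $ycmd$ and the edge $xy$. & 14(v)\\
C4 & Paths $xam_1b$, $ycm_kd$, $m_1\dots m_k$ $(k\ge1)$, and at most $k-1$ of the two
     edges $xm_2$, $ym_{k-1}$; possibly $b=d$ if $k=1$. & 9(i), 11(ix), 12(i)\\
C5 & Paths $xamb$, $ycnd$, $nxym$, and optionally the edge $mn$. & 12(ii), (vi)
\end{tabular}
\caption{Triples given by their complements.}\label{rows}
\end{table}

\begin{theorem}\label{nocut}
If $(G,e,f)$ is critical, and $H$ is disconnected or $G$ has no cut-vertex, then the triple
is in Table~\ref{rows}. Every triple in Table~\ref{rows} is critical.
\end{theorem}

We use the following standard fact.

\begin{lemma}\label{far}
Let $H$ be a connected graph and let $L\ne\emptyset$ induce a connected subgraph. Then
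every component of $H-L$ contains a non-cut-vertex of $H$. In particular, if $L$ contains
all non-cut-vertices, then $L$ covers $H$.
\end{lemma}

\begin{proof}
Take a vertex of the component farthest from $L$. Every other vertex of $H$ has a shortest
path to $L$ that avoids it.
\end{proof}

Deleting the edges of a block $K$ of a connected graph $H$ leaves one component for each
vertex $v$ of $K$, the {\em branch} at $v$. By Lemma~\ref{far}, every branch contains a
non-cut-vertex of $H$. If it contains only one, then by the same lemma it is a path from
$v$ to that vertex. We call such a branch a {\em leg}. A branch is {\em trivial} if it
consists of $v$ alone.

We begin with the first assertion of Theorem~\ref{nocut}. If $H$ is disconnected, then
Lemma~\ref{twopaths} gives A0. So let $(G,e,f)$ be critical, let $H$ be connected, and let
$G$ have no cut-vertex. Let $W$ be the set of non-cut-vertices of $H$ that are not
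terminals.
\begin{itemize}
\item[(H1)] Every vertex has two non-neighbours other than itself, because $G$ is
2-connected.
\item[(H2)] Every odd cycle is dominating, and $H$ has no induced $C_6,F_1,F_2$ or $F_3$,
by Theorem~\ref{st}. In particular, every induced tree is a caterpillar.
\item[(H3)] Each $x\in W$ is the only witness of $e$ or of $f$, by Lemma~\ref{link} applied
to $G-x$. Hence $|W|\le2$.
\end{itemize}

\subsection{$W$ is empty}

Here every branch contains a terminal, so every block has at most four vertices.

Suppose that $H$ is a tree. If the $a$--$b$ path and the $c$--$d$ path shared two edges,
they would share two consecutive edges. Deleting the vertex between these would leave two
components that each meet both $e$ and $f$, contrary to Lemma~\ref{twopaths}. So we have A1.

Suppose that a block $K$ has four vertices. Its branches are then legs ending in four
distinct terminals. If $K$ has triangles $pqr$ and $pqs$, then by (H2) the legs at $r,s$
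are trivial and those at $p,q$ have length at most one, so $p$ violates (H1). Thus $K$ is
an induced 4-cycle. As there is no $F_2$, at least two legs are trivial. Two vertices of
$K$ with trivial legs are adjacent or twins, so they form neither $e$ nor $f$. Hence there
are exactly two such vertices, one in $e$ and one in $f$. This is A2.

Finally, suppose that a block is a triangle $pqr$. It is dominating, so all other vertices
are non-cut-vertices and hence terminals. If the branch at $p$ were trivial, then $p$, two
non-neighbours of $q$ and two non-neighbours of $r$ would be five terminals. So no branch
is trivial. A triangle inside a branch would not be dominating, so $H$ is the triangle with
three or four leaves attached. One of $e,f$ consists of two leaves, and these are not
twins. We may thus assume that $a,b,c$ are leaves at $p,q,r$, and that $d$ is in the branch
at $p$. If $d=a$, the paths $a$ and $bqrc$ contradict Lemma~\ref{twopaths}. So we have A3.

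\subsection{$W$ has one vertex}

Let $W=\{x\}$. By (H3) we may assume that $N(a)=N(b)\cup\{x\}$ and $x\not\sim b$.

Suppose first that $b$ has two neighbours $m,m'$, and consider the block containing the
cycle $ambm'$. The branches at $m,m'$ avoid $a,b,x$, so they are legs ending in the two
vertices of $f$. With $a,b,x$ they cover $H$. If $x\sim m$, then the triangle $xam$ is
dominating, so the leg at $m'$ is trivial and the leg at $m$ has length at most one. Then
$m$ violates (H1). Likewise $x\not\sim m'$, so $x$ is a leaf. Now $m\not\sim m'$, as a
triangle $bmm'$ would not dominate $x$. The legs are not both trivial, since $c,d$ are not
twins, and not both non-trivial, since there is no $F_2$. This is B1.

Now let $N(b)=\{m\}$, so that $N(a)=\{m,x\}$. Let $K$ be the block containing $am$, and
put $R=V(K)\setminus\{m,a,x\}$. Since $x$ is not a cut-vertex, either $x$ is a leaf and
$R=\emptyset$, or $K$ contains $x$ and all its neighbours. Each branch at a vertex of $R$
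contains $c$ or $d$, so $|R|\le2$.

We have $x\not\sim m$. Otherwise the triangle $xam$ is dominating, so two non-neighbours of
$m$ are adjacent to $x$. They make up $R$, and then $x$ is a cut-vertex of $K$.

Every block other than $K$ is an edge. Indeed, a larger one would have $x,a,m,b$ in a single
branch. It would therefore be a triangle, avoiding $a$ and $x$. To dominate $a$ and $x$ it
would have to contain $m$ and a vertex of $R$, and so share two vertices with $K$.

If $R=\emptyset$, then $H$ is a tree and we have B2. If $R=\{r\}$, then $K$ is the cycle
$maxr$ and $H-a-x$ is a tree. A path from $a$ through $x$ and $r$ reaches $f$ in the branch
at $r$, so $b\notin f$ by Lemma~\ref{twopaths}. This is B3.

Let $R=\{r,s\}$. The branches at $r,s$ are legs ending in the two vertices of $f$, and with
$x,a,m,b$ they cover $H$. If $r\not\sim s$, then both are adjacent to $m$ and $x$. Exactly
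one leg is trivial, since $c,d$ are not twins and there is no $F_2$ on the cycle $mrxs$.
This is B4. If $r\sim s$, then $x$ is adjacent to only one of them, say $s$, as a triangle
$xrs$ would not dominate $b$. Since $K$ is 2-connected, $r\sim m$. The 5-cycle $maxsr$ is
dominating, so the legs have length at most one. This is B5.

\subsection{$W$ has two vertices}

Let $W=\{x,y\}$, where $x\sim a$ is the only witness of $e$ and $y\sim c$ is the only witness
of $f$. Every vertex except $x$ is adjacent to both or neither of $a,b$, and every vertex
except $y$ is adjacent to both or neither of $c,d$.

If two terminals are adjacent, then $acbd$ is a 4-cycle, which with $x,y$ covers $H$. By (H1)
we have $y\not\sim a$ and $x\not\sim c$. This is C1.

So assume that no two terminals are adjacent. Since $x,y$ are not cut-vertices, $b$ has a
neighbour $m\ne y$ and $d$ has a neighbour $n\ne x$. These are neither terminals nor in $W$,
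so they are cut-vertices.

Suppose that $x\sim c,d$. Then the terminals and $x,y,m$ cover $H$. Hence $n=m$, and
$m\not\sim x,y$ by (H1). The set $\{a,x,c,d,y\}$ is connected, so $\{b\}$ is the other
component of $H-m$. Thus $b\notin f$ and $y\not\sim a,b$. Also $x\not\sim y$, as a triangle
$xyc$ would not dominate $b$. This is C2.

By symmetry we may now assume that $x\not\sim c,d$ and $y\not\sim a,b$. The terminals are then
distinct, except that possibly $b=d$. No neighbour $m$ of $b$ is adjacent to $x$. For otherwise
the triangle $xam$ dominates $d$, so $m\sim c,d$; then the terminals and $x,y,m$ cover $H$, and
$m$ violates (H1). Likewise no neighbour of $d$ is adjacent to $y$.

Suppose that $e$ and $f$ lie in different components $C_e$ and $C_f$ of $H-x-y$. As $x,y$ are
not cut-vertices, each has neighbours in both components. So $C_f\cup\{x,y,a,m,b\}$ is
connected and covers $H$. Thus $C_e=\{a,m,b\}$, and similarly $C_f=\{c,n,d\}$. It follows that
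$y\sim m$ and $x\sim n$. The 6-cycle $xamycn$ needs a chord, which can only be $xy$. This is C5.

Otherwise, take a shortest path $m_1\dots m_k$ from $N(b)$ to $N(d)$ in $H-x-y$. It contains no
terminal, and with the terminals and $x,y$ it covers $H$. The only undecided edges are $xy$,
the $xm_i$ with $i>1$, and the $ym_i$ with $i<k$.
\begin{itemize}
\item Let $k=1$. If $x\not\sim y$ we have C4. If $x\sim y$, then the path $axyc$ and
Lemma~\ref{twopaths} show that $b\ne d$, and we have C3.
\item Let $k=2$. Of the edges $xy,xm_2,ym_1$, the edge $xy$ alone gives an induced $C_6$, and
exactly two give an induced $F_3$. The other choices are C4 and C5.
\item Let $k\ge3$. As $m_2$ is a cut-vertex, $x$ is adjacent neither to $y$ nor to any $m_i$ with
$i\ge3$. The symmetric statement holds for $y$. This is C4.
\end{itemize}
This proves the first assertion of Theorem~\ref{nocut}.

\subsection{The listed triples are critical}

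{\em Orientability.} Adding a twin to $H$ keeps $G$ orientable: the new vertex copies the arcs of
the old one, and the edge between them is directed arbitrarily. So we may ignore twins.

For bipartite $H$ we use a cocomparability ordering, that is, a linear order in which every
vertex between the ends of an edge is adjacent to one of those ends. (This reflects the known
relation between bipartite permutation graphs and proper circular-arc graphs, cf.\ \cite{cwy}.)
Direct an edge of $G$ forward if its ends are in the same colour class of $H$, and backward
otherwise. If $uvw$ is an induced path of $G$, then $u,w$ have different colours and lie on the
same side of $v$, so the path is directed. Hence this orientation is a local tournament.

Take a path and attach any number of leaves to it. On some of its edges $pq$ erect a
{\em square}, meaning a path $pp'q'q$ through two new vertices. The result has a cocomparability
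ordering: follow the path, listing $p$, the leaves at $p$, then $p',q'$ if present, then $q$, and
so on. Up to twins, these graphs and their induced subgraphs include:
\begin{itemize}
\item A0, A1, A2 and B2;
\item B1, with a square on $am$, and C1 without $xy$, with a square on $ac$;
\item B3 and B4, with a square on $mr$ (in B3, if $r$ is a leaf of $T$, then $T-b$ is a path);
\item C2, with a square on $mc$, and C4, with squares on $m_1m_2$ and $m_{k-1}m_k$ as needed.
\end{itemize}
For C5 use the ordering $b,m,a,y,x,c,n,d$. The graph C1 with $xy$ is a domino, which is an induced
subgraph of C5 without $mn$.

Up to twins, A3, B5 and C3 are induced subgraphs of the two graphs with eight vertices in B5. For
these, a local tournament orientation of $G$ is
\[
\begin{array}{llll}
m\to x,d;\quad & x\to d,r,b;\quad & d\to r,b,a;\quad & r\to b,a;\\
b\to a,s,c; & a\to s,c; & s\to c; & c\to m,x,d,
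\end{array}
\]
together with $s\to m$ when $m\not\sim s$.

\medskip
{\em Linkage and minimality.} In A0 the tokens slide along the two paths, and deleting a
non-terminal cuts one of them off from $f$.

In the other rows $H$ is connected, and so is $G$. Indeed, either $H$ is bipartite and not complete
bipartite, or $H$ has a leaf whose neighbour is not dominating. Since neither $e$ nor $f$ is a pair
of twins, they are linked by Lemma~\ref{link}.

Where they occur, $x$ and $y$ are the only witnesses of $e$ and $f$ respectively, so neither can be
deleted. Every other non-terminal $v$ is a cut-vertex of $H$. As $x\sim a$ and $y\sim c$,
Lemma~\ref{far} shows that each component of $H-v$ contains a terminal. If $e,f$ were linked in
$G-v$, then $H-v$ would therefore have exactly two components, each meeting both $e$ and $f$. We rule
this out.

In A1, the vertex $v$ would have degree two, and both its edges would lie on both paths. In A2 no
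vertex separates both pairs. In A3 only $p$ can do so, and then $H-p$ has three components. In the
remaining rows, $v$ separates $a$ from $b$ only if $b$ is a leaf at $v$, so we would need $b\in f$.
This occurs only in B2, and in C4 with $b=d$. In both cases $\{a,x\}$ is a component of $H-v$ that
misses $f$. This completes the proof of Theorem~\ref{nocut}.\qed

\section{Conclusion}\label{sec:concl}

A partially oriented graph has no completion exactly when it contains an obstruction.
Corollary~\ref{noarc} gives the obstructions without arcs. Proposition~\ref{reduction} reduces the
others to critical triples, and these are determined by Theorems~\ref{dividing}, \ref{nondividing}
and~\ref{nocut}. This proves Theorem~\ref{main}.

It remains to compare the list with the arXiv version of \cite{hh}. The tables give the
correspondence. To recover the parameters of Figure~9(iii) and (iv) from row A1, take a longest path
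$p_1\dots p_k$ of $H$. Its ends are terminals, and the other terminals lie on it or are leaves attached
to it. Case (iii) arises when $\{p_1,p_k\}$ is one of $e,f$, and case (iv) otherwise. The four
corrections are as follows.
\begin{enumerate}
\item The obstruction $J$ must be added. It properly contains $C_4+K_1$, which is not a proper
circular-arc graph but is orientable.
\item Figure~11 must be supplemented by row B1, by row C1 without $xy$, and by the members of B3 in
which $T$ has three leaves, none of them $r$. For example, C1 without $xy$ is the graph on
$v_1,\dots,v_6$ with edges $v_iv_j$ for $1\le|i-j|\le2$, with the arcs $(v_1,v_2)$ and $(v_6,v_5)$.
\item The two parity cases in Figure~9(iv) must be interchanged. For example, with $k=4$, $\ell=3$
and $j=2$, Figure~9(iv.c) prescribes the arcs $(p_1,p_3)$ and $(p_2,p_4)$. These extend to the directed
path $p_2p_4p_1p_3$, which is a local tournament.
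\item Figure~14(iv) is not minimal and should be removed. Deleting its vertex $v_3$ leaves an
obstruction of type A0.
\end{enumerate}

Hsu and Huang also ask for the obstructions to transitive and quasi-transitive orientation completions.
The implication classes are the same for those problems, but claws are allowed, so Lemma~\ref{link} does
not apply as it stands.

\end{document}
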